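\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\mathsf{MaxCut}_\kappa}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title[Inhomogeneous Potts spin glass and MAX $\kappa$-CUT]
{A short proof of the Parisi formula for the inhomogeneous Potts spin glass,
and the large degree limit of MAX $\kappa$-CUT}
\author{Claude}
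\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jagannath, Ko and Sen described the Max $\kappa$-cut of sparse inhomogeneous
random graphs of large degree by means of a Parisi formula for a constrained
multi-species Potts spin glass. We give a short proof of both results. We
minimize Guerra's interpolation over its own parameters, and bound the remainder
at the minimizer by a martingale argument and the Brascamp--Lieb inequality for
a linear function. The proof uses no ultrametricity, cavity computation,
probability cascade or differential equation. It gives the constrained free
energy of $N$ spins up to an error $O(N^{-1/5})$.
\end{abstract}

\maketitle

\section{Introduction}

A $\kappa$-cut of a graph $G$ is a coloring of its vertices with $\kappa\ge2$
colors. Its size is the number of edges whose endpoints have different colors,
and $\cut(G)$ denotes the largest size. This quantity is hard to compute in
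the worst case, and its value on random graphs is a standard benchmark. On a
sparse random graph of large degree, the gain of the best cut over a typical
one is governed by the ground state of a mean field spin glass. This was proved
for homogeneous graphs by Dembo, Montanari and Sen \cite{DMS} and by Sen
\cite{Sen}. Jagannath, Ko and Sen \cite{JKS} extended it to inhomogeneous graphs
in the spirit of \cite{BJR}. Most of their work goes into a Parisi formula for
the spin glass that arises. The purpose of this paper is to prove their
theorems by a much shorter argument.

We begin with the graphs. Let $\sS$ be a finite set of species, and divide
$[0,1]$ into intervals of lengths $\rho^s>0$, $s\in\sS$. Let
$K:[0,1]^2\to[0,\infty)$ take the value $\bK_{ss'}$ on the product of the
intervals $s$ and $s'$, where the matrix $\bK$ is symmetric and positive
semidefinite. For $c>0$, the graph $G_N$ on $[N]$ contains each edge $\{i,j\}$
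independently with probability $\min\{c\tilde K_N(i,j)/N,1\}$. Here
$\tilde K_N(i,j)$ is the average of $K$ over
$[\frac{i-1}N,\frac iN]\times[\frac{j-1}N,\frac jN]$. Let $\sD$ be the set of
\emph{proportions}, that is, of families $d=(d^s)_{s\in\sS}$ of probability
vectors on $[\kappa]$.

\begin{theo}\label{thm:cut}
The limit of $\E\,\cut(G_N)/N$ exists, and
\[
\lim_{N\to\infty}\frac{\E\,\cut(G_N)}{N}
=\sup_{d\in\sD}\Big[\frac c2\sum_{s,s'}\bK_{ss'}\rho^s\rho^{s'}
\big(1-d^s\cdot d^{s'}\big)+\frac{\sqrt c}{2}\,\mathcal P(d)\Big]+o(\sqrt c).
\]
Here $\mathcal P(d)$ is the ground state energy of Corollary \ref{cor:ground}
for the variances $\Delta^2_{ss'}=2\bK_{ss'}$. The error term is at most
$(\log\kappa+\|K\|_1)\,c^{1/3}$ in absolute value.
\end{theo}

\begin{remark}
This is \cite[Theorem 1]{JKS} with an explicit error. The factor $2$ in the
variances appears because the couplings of a graph are symmetric, while those
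in \eqref{eq:H} below are not.
\end{remark}

\subsection{The Inhomogeneous Potts Model}

Partition $[N]$ into nonempty sets $I_s$, $s\in\sS$, of sizes $N_s$. Write
$s(i)$ for the species of the site $i$, and put $\rho_N^s=N_s/N$. Let
$(\Delta^2_{ss'})$ be a symmetric positive semidefinite matrix with nonnegative
entries. For $\sigma\in\Sigma_N=[\kappa]^N$ and $A\subset\Sigma_N$, define
\begin{equation}\label{eq:H}
H_N(\sigma)=\frac1{\sqrt N}\sum_{i,j=1}^N g_{ij}\one(\sigma_i=\sigma_j),
\qquad
F_N(A)=\frac1N\E\log\sum_{\sigma\in A}e^{H_N(\sigma)},
\end{equation}
where the $g_{ij}$ are independent centered Gaussians of variance
$\Delta^2_{s(i)s(j)}$. The inverse temperature is absorbed in $\Delta$.
Throughout, $C$ denotes a constant that depends only on $\kappa$, $|\sS|$ and
$\Delta$.

Let $\Sigma_N^\eps(d)$ be the set of configurations in which, for all $s$ and
$k$, the fraction of sites of $I_s$ with color $k$ is within $\eps$ of $d^s_k$.
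Put $\Sigma_N(d)=\Sigma_N^0(d)$ and $\sD_N=\{d:\Sigma_N(d)\ne\emptyset\}$. The
overlap $R=R(\sigma,\sigma')$ is the family of $\kappa\times\kappa$ matrices
\[
R^s(k,k')=\frac1{N_s}\sum_{i\in I_s}\one(\sigma_i=k)\one(\sigma_i'=k'),
\qquad s\in\sS.
\]
For a probability vector $\rho$ on $\sS$ with positive entries, and two such
families of matrices, set
\[
\xi(A,A')=\sum_{s,s'}\Delta^2_{ss'}\rho^s\rho^{s'}(A^s,A'^{s'}),
\qquad \xi(A)=\xi(A,A)\ge0,
\]
where $(\cdot,\cdot)$ is the Frobenius product. When $\rho=\rho_N$, we have
$\E H_N(\sigma)H_N(\sigma')=N\xi(R)$.

The Parisi functional at $(\rho,d)$ depends on an integer $r\ge1$, vectors
$\lambda^s\in\R^\kappa$, and sequences
\begin{gather}
0=x_{-1}<x_0<\dots<x_r=1,\label{eq:x}\\
0=Q_0^s\le Q_1^s\le\dots\le Q_r^s=D^s:=\diag(d^s),\qquad s\in\sS,\label{eq:Q}
\end{gather}
the latter in the order of symmetric matrices. Put $w_l=x_l-x_{l-1}$ for
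$0\le l\le r$. Let $Z_1^s,\dots,Z_r^s$ be independent centered Gaussian vectors
in $\R^\kappa$ with covariances
\begin{equation}\label{eq:Zcov}
\Xi^s_p=2\sum_{s'}\Delta^2_{ss'}\rho^{s'}\big(Q_p^{s'}-Q_{p-1}^{s'}\big).
\end{equation}
With $\E_p$ denoting the expectation over $Z^s_{p+1}$, define
\[
X_r^s=\log\sum_{k\le\kappa}\exp\Big(\lambda_k^s+\sum_{p=1}^rZ_p^s(k)\Big),
\qquad
X_p^s=\frac1{x_p}\log\E_p\,e^{x_pX^s_{p+1}}\quad(0\le p<r).
\]
The functional is
\[
\sP(x,Q,\lambda)=\sum_s\rho^s\big(X_0^s-\lambda^s\cdot d^s\big)-\theta(Q),
\]
where, the second expression coming from summation by parts,
\begin{equation}\label{eq:theta}
\theta(Q)=\frac12\sum_{l=0}^{r-1}x_l\big(\xi(Q_{l+1})-\xi(Q_l)\big)
=\frac12\,\xi(D)-\frac12\sum_{l=0}^rw_l\,\xi(Q_l).
\end{equation}
Let $\Lambda(\rho,d)$ be the infimum of $\sP$ over $r$, $x$, $Q$ and $\lambda$.
The main result is the following.

\begin{theo}\label{thm:main}
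Suppose that $\rho_N^s\to\rho^s>0$ for each $s$.
\begin{enumerate}
\item Let $d\in\sD$. Let $A_N=\Sigma_N^{\eps_N}(d)$, where $\eps_N\to0$ slowly
enough that this set is nonempty, or let $A_N=\Sigma_N(d_N)$, where
$d_N\in\sD_N$ and $d_N\to d$. Then $F_N(A_N)\to\Lambda(\rho,d)$.
\item We have $F_N(\Sigma_N)\to\sup_{d\in\sD}\Lambda(\rho,d)$.
\item For every $N$ and every $d\in\sD_N$,
\[
0\le\Lambda(\rho_N,d)-F_N\big(\Sigma_N(d)\big)\le CN^{-1/5}.
\]
\end{enumerate}
\end{theo}

Parts (1) and (2) contain \cite[Theorem 2]{JKS}. We deduce them from part (3).

Let us describe the earlier proofs. The upper bound always comes from Guerra's
interpolation \cite{Guerra}, and the difficulty is the lower bound, first proved
for the Sherrington--Kirkpatrick model by Talagrand \cite{Tal}. In \cite{JKS}
it is obtained from a perturbation enforcing Ghirlanda--Guerra identities,
Panchenko's ultrametricity theorem \cite{PUltra}, his two synchronization
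theorems \cite{PMulti,PPotts}, an approximation by Ruelle cascades, and the
Aizenman--Sims--Starr scheme \cite{ASS}.

A route that avoids ultrametricity appeared in 2026, in work of Aronow and
Lopatto \cite{AL}, Ho \cite{Ho}, Boursier and Mourrat \cite{BM}, and Chen, Ho
and Issa \cite{CHI}; see \cite{EK} for an account. It rests on the observation,
attributed in \cite{CHI} to \cite{AL}, that the tilted law of the Gaussian
variables is log-concave once the spins are given. Permutation symmetry then
removes the conditioning. The closest work to ours is \cite{CHI}, on vector
spins with a prescribed empirical measure. There the overlap is controlled
through the Parisi PDE of the whole $N$-spin system and its diffusion, and the
limit is identified with the viscosity solution of a Hamilton--Jacobi equation
on a space of paths. That machinery also handles nonconvex models, which we do
not consider.

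We borrow the log-concavity and symmetry argument from these papers. Our
simplification is in how little is asked of it and of the remaining steps. We
keep finitely many levels and apply log-concavity only to a \emph{linear}
function of the Gaussian variables. One integration by parts turns this into
concentration of the overlap as predicted one level earlier. The prediction
error is controlled by the increments of a bounded martingale, so it is small
on average over the levels. A first order condition at a minimizer then shows
that Guerra's bound is sharp. Apart from the Brascamp--Lieb inequality and
Gaussian concentration, the proof of Theorem \ref{thm:main} uses only calculus
and conditional expectations.

Several other ingredients have precedents. Averaging over a fine grid of
levels is used by Mourrat \cite{Mou21}, and also, together with a shift of the
branching level by one, in OpenAI's proof of the M\'ezard--Parisi formula
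\cite{OAI}. Lemma \ref{lem:cov} is a version of the covariance bound of
stochastic localization \cite{EM}. Optimizing along the interpolation is an
elementary form of the Hopf--Lax principle \cite{Mou22}, and is related to
adaptive interpolation \cite{BaM}. Quantitative Parisi formulas for the
Sherrington--Kirkpatrick model are the subject of \cite{AL}, and we make no
claim that the exponent $1/5$ is sharp.

Finally, write $\Lambda_\beta$ for $\Lambda$ with $\beta^2\Delta^2$ in place of
$\Delta^2$. Letting $\beta\to\infty$ gives \cite[Corollary 3]{JKS}.

\begin{cor}\label{cor:ground}
For $A_N$ as in Theorem \ref{thm:main}(1), the following limits exist and agree:
\[
\lim_{N\to\infty}\frac1N\E\max_{\sigma\in A_N}H_N(\sigma)
=\lim_{\beta\to\infty}\frac{\Lambda_\beta(\rho,d)}\beta=:\mathcal P(d).
\]
\end{cor}

\subsection{Applications}
As in \cite{JKS}, block kernels suffice to treat any nonnegative, positive
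semidefinite kernel $K\in L^1$, such as a rank one kernel or
$1/\max\{x,y\}$. The averages $K_M$ of $K$ over an $M\times M$ grid are positive
semidefinite, have the same $L^1$ norm as $K$, and converge to $K$ in $L^1$.
By \eqref{eq:couple} below, replacing $K$ by $K_M$ changes $\E\,\cut(G_N)/N$ by
at most $c\|K-K_M\|_1/2$. The error in Theorem \ref{thm:cut} is uniform in $M$,
so $M$ may be chosen as a function of $c$.

\subsection{Outline}
Section \ref{sec:tilt} collects the differentiation rules for the Parisi
recursion. Section \ref{sec:conc} proves that the overlap concentrates after a
small perturbation. Section \ref{sec:upper} contains the upper bound, Section
\ref{sec:cont} two facts about the Parisi functional, and Section
\ref{sec:lower} the lower bound. Theorem \ref{thm:main} and Corollary
\ref{cor:ground} are proved in Section \ref{sec:main}, and Theorem
\ref{thm:cut} in Section \ref{sec:cuts}.

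\section{Tilted Measures and their Derivatives}\label{sec:tilt}

The material of this section is standard \cite{Guerra,Tal}, and we include the
proofs. Fix a sequence \eqref{eq:x} and a finite set $\Sigma$. Let
$\omega_0,\dots,\omega_r$ be independent finite-dimensional standard Gaussian
vectors, and let $\cF_p$ be generated by $\omega_0,\dots,\omega_p$. Given a
Hamiltonian
\[
W(\sigma,\omega)=h(\sigma)+\sum_{p=0}^ra_p(\sigma)\cdot\omega_p,
\qquad\sigma\in\Sigma,
\]
define $Y_{r+1}=W$ and
\begin{equation}\label{eq:Y}
Y_r=\log\sum_{\sigma\in\Sigma}e^{W},\qquad
Y_p=\frac1{x_p}\log\E\big[e^{x_pY_{p+1}}\,\big|\,\cF_p\big]\quad(0\le p<r),
\qquad\Phi=\E Y_0.
\end{equation}
The $Y_p$ are smooth in $\omega$, with bounded derivatives of every positive
order. This justifies the differentiations and integrations by parts below.

The \emph{tilted measure} $\P^*$ is the following law of $(\omega,\sigma)$.
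First, $\omega_0$ is standard Gaussian. Given $\cF_p$, the vector
$\omega_{p+1}$ has density $e^{x_p(Y_{p+1}-Y_p)}$ with respect to the Gaussian
law. Given $\cF_r$, the configuration $\sigma$ has probability $e^{W-Y_r}$.
Multiplying these factors, we see that $\P^*$ has density
\begin{equation}\label{eq:density}
\exp\Big(W(\sigma,\omega)-\sum_{l=0}^rw_lY_l(\omega)\Big)
\end{equation}
with respect to the product of the Gaussian and counting measures. We write
$\E^*_p$ and $\Var^*_p$ for the mean and variance under $\P^*$ given $\cF_p$,
with $\E^*_{-1}=\E^*$. We write $\langle f\rangle_l$ for the mean of
$f(\sigma,\sigma')$ when $\omega$ is drawn from $\P^*$ and $\sigma,\sigma'$ are
then drawn independently from $\P^*(\,\cdot\mid\cF_l)$. Thus
$\langle f\rangle_l$ is not random.

\begin{lem}\label{lem:deriv}
Let $0\le p\le r$. If $\partial$ is a derivative in a parameter of $W$, or
along a direction in $(\omega_0,\dots,\omega_p)$, then
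$\partial Y_p=\E^*_p\,\partial W$. In the second case, we also have
\[
\partial^2Y_p\ge x_0\Var^*_p(\partial W).
\]
In particular, $Y_p$ is convex in $\omega$.
\end{lem}

\begin{proof}
For $p\le l\le r$, differentiating \eqref{eq:Y} gives
\[
\partial Y_l=\E^*_l\,\partial Y_{l+1},\qquad
\partial^2Y_l=\E^*_l\,\partial^2Y_{l+1}+x_l\Var^*_l(\partial Y_{l+1}).
\]
The first identity says that $(\partial Y_l)_{l\ge p}$ is a martingale ending
at $\partial W$. Iterate the second, using $\partial^2W=0$, $x_l\ge x_0$, and
the orthogonality of martingale increments.
\end{proof}

Let $v$ be a direction in $(\omega_p,\dots,\omega_r)$. Gaussian integration by
parts against the density \eqref{eq:density} gives, for any function $f$ on
$\Sigma$,
\begin{equation}\label{eq:ibp}
\E^*_{p-1}\big[f(\sigma)\,v\cdot\omega\big]
=\E^*_{p-1}\Big[f(\sigma)\Big(\partial_vW-\sum_{l\ge p}w_l\,\partial_vY_l\Big)\Big].
\end{equation}

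For fixed $h$, the number $\Phi$, the law of $\sigma$ under $\P^*$ and the
averages $\langle\cdot\rangle_l$ depend only on the cumulative covariances
\[
\Gamma_l(\sigma,\sigma')=\sum_{p\le l}a_p(\sigma)\cdot a_p(\sigma'),
\qquad 0\le l\le r.
\]

\begin{lem}\label{lem:interp}
Let $\Gamma^0,\Gamma^1$ be two such families and $\dot\Gamma=\Gamma^1-\Gamma^0$.
Along $\Gamma^0+u\dot\Gamma$, $u\in[0,1]$, the function $\Phi$ is continuously
differentiable, and
\[
\Phi'(u)=\frac12\E^*\dot\Gamma_r(\sigma,\sigma)
-\frac12\sum_{l=0}^rw_l\langle\dot\Gamma_l\rangle_l .
\]
In particular, $|\Phi(1)-\Phi(0)|\le\max_l\|\dot\Gamma_l\|_\infty$.
\end{lem}

\begin{proof}
Use the coefficients $a_p=(\sqrt{1-u}\,a_p^0,\sqrt u\,a_p^1)$, and let
$\dot a_p$ be their derivative at $u\in(0,1)$. By Lemma \ref{lem:deriv} and
\eqref{eq:ibp},
\[
\Phi'(u)=\sum_p\E^*\big[\dot a_p(\sigma)\cdot\omega_p\big]
=\sum_p\Big(\E^*\big[\dot a_p(\sigma)\cdot a_p(\sigma)\big]
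-\sum_{l\ge p}w_l\big\langle\dot a_p(\sigma)\cdot a_p(\sigma')\big\rangle_l\Big).
\]
Now $\sum_{p\le l}\dot a_p(\sigma)\cdot a_p(\sigma')
=\frac12\dot\Gamma_l(\sigma,\sigma')$, which gives the formula. It extends to
the endpoints because $\Phi$ and the right side are continuous on $[0,1]$.
\end{proof}

\section{Perturbation for Concentration}\label{sec:conc}

From now until Lemma \ref{lem:cont}, and again in Section \ref{sec:lower}, we
fix $N$ and $d\in\sD_N$, and take $\rho=\rho_N$. For a given $r$, let $\cQ$ be
the compact convex set of sequences \eqref{eq:Q}. Encode a configuration by the
vector $e=e(\sigma)\in\R^{N\kappa}$ with $e_i(k)=\one(\sigma_i=k)$, so that
$|e|^2=N$.

For $t\in[0,1]$, $Q\in\cQ$ and $\delta\ge0$, we apply Section \ref{sec:tilt} on
$\Sigma=\Sigma_N(d)$ to
\begin{equation}\label{eq:W}
W=\sqrt{1-t}\,H_N(\sigma)+\sum_{p=1}^r\big(\sqrt t\,Z_p+\delta z_p\big)\cdot e(\sigma).
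\end{equation}
Here $\omega_0$ consists of the standard Gaussians that generate the $g_{ij}$.
For $p\ge1$, we take $\omega_p=(y_p,z_p)$ with $y_p,z_p\in\R^{N\kappa}$, and
$Z_{p,i}=(\Xi_p^{s(i)})^{1/2}y_{p,i}$. The fields $\delta z_p$ are the
perturbation. The cumulative covariances are
\begin{equation}\label{eq:Gamma}
\Gamma_l(\sigma,\sigma')=N(1-t)\,\xi(R)+2Nt\,\xi(Q_l,R)
+l\delta^2\,e(\sigma)\cdot e(\sigma').
\end{equation}

Consider the martingale $m_l=\E^*_l\,e$ and the mean overlaps
$\bar R_l=\langle R\rangle_l$. Since
$\bar R_l^s=N_s^{-1}\sum_{i\in I_s}\E^*m_{l,i}m_{l,i}^{\mathsf T}$, Jensen's
inequality gives
\begin{equation}\label{eq:mono}
0\le\bar R_0^s\le\dots\le\bar R_r^s\le D^s.
\end{equation}

In the rest of this section we make the choice
\begin{equation}\label{eq:choice}
r\ge2,\qquad w=\frac1{r+1},\qquad x_l=(l+1)w,\qquad\delta=w,
\end{equation}
so that $w_l=w$ for every $l$.

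\begin{theo}\label{thm:conc}
Under \eqref{eq:choice}, for all $t\in[0,1]$ and $Q\in\cQ$,
\[
\sum_{l=0}^rw\,\big\langle\xi(R-\bar R_l)\big\rangle_l
\le C\Big(w+\frac1{Nw^4}\Big).
\]
\end{theo}

The proof combines two lemmas. The first says that $m_{l+1}$ predicts $e$ well
in any direction that is chosen before level $l+1$.

\begin{lem}\label{lem:cov}
For $0\le l\le r-1$ and $v\in\R^{N\kappa}$, we have
$\E^*_l\big(v\cdot(e-m_{l+1})\big)^2\le|v|^2/w^4$.
\end{lem}

\begin{proof}
Given $\cF_l$, the vector $\omega_{l+1}$ has Lebesgue density proportional to
$e^{-V}$, where $V=|\omega_{l+1}|^2/2-x_lY_{l+1}$. Let $\partial$ be the
derivative in $z_{l+1}$ along $v$. Integration by parts gives
$\E^*_l\partial^2V=\E^*_l(\partial V)^2\ge0$. Since
$\partial W=\delta\,v\cdot e$, Lemma \ref{lem:deriv} yields
\[
|v|^2\ge x_l\,\E^*_l\,\partial^2Y_{l+1}
\ge x_lx_0\delta^2\,\E^*_l\Var^*_{l+1}(v\cdot e).
\]
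Finally, $x_lx_0\delta^2\ge w^4$.
\end{proof}

For the second lemma we use the Brascamp--Lieb inequality
\cite[Theorem 4.1]{BL} in the following form. If $V$ is a $C^2$ function on
$\R^n$ with $\nabla^2V\ge I$, and $X$ has density proportional to $e^{-V}$, then
\begin{equation}\label{eq:BL}
\Var(a\cdot X)\le|a|^2\qquad\text{for all }a\in\R^n.
\end{equation}
Fix $s\in\sS$ and $k,k'\le\kappa$. Let $B$ be the matrix, of operator norm one,
defined by $v\cdot Bv'=\sum_{i\in I_s}v_i(k)v'_i(k')$. Then
$e(\sigma)\cdot Be(\sigma')=N\rho^sR^s(k,k')$.

\begin{lem}\label{lem:pred}
For $0\le l\le r-2$, the variable $M_l=\E^*_l[m_{l+1}\cdot Bm_{l+1}]$ satisfies
$\Var^*(M_l)\le2N/w^4$.
\end{lem}

\begin{proof}
Let $T=e(\sigma)\cdot B(z_{l+2}-z_{l+1})$. In \eqref{eq:density}, $W$ is linear
in $\omega$ and every $Y_j$ is convex. So \eqref{eq:BL} applies to the law of
$\omega$ given $\sigma$, and $\Var^*(T\mid\sigma)\le2N$.

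A permutation of the sites that preserves each $I_s$ acts on $\sigma$ and
$\omega$ by relabeling. It preserves $W$ and the Gaussian law of each
$\omega_p$, hence every $Y_j$, and hence $\P^*$. It also preserves $T$. These
permutations act transitively on $\Sigma_N(d)$, so $\E^*[T\mid\sigma]$ does not
depend on $\sigma$. Therefore $\Var^*(T)\le2N$.

We now compute $\E^*_lT$. The functions $W$ and $Y_j$, $j\ge l+2$, depend on
$z_{l+1}$ and $z_{l+2}$ only through their sum. So
$\nabla_{z_{l+2}}-\nabla_{z_{l+1}}$ annihilates them, while it sends $Y_{l+1}$
to $-\delta m_{l+1}$. By \eqref{eq:ibp} with $p=l+1$,
\[
\E^*_lT=w\delta\,\E^*_l[e\cdot Bm_{l+1}]=w^2M_l.
\]
The claim follows from $\Var^*(\E^*_lT)\le\Var^*(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
Let $\eta_l=\E^*|m_{l+1}-m_l|^2/N$. Since $m_l$ is a martingale with
$|m_l|^2\le N$, we have $\sum_l\eta_l\le1$ and $\E^*_l|m_{l+1}-m_l|^2\le N$.
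Fix $l\le r-2$. Let $e,e'$ encode the two configurations in
$\langle\cdot\rangle_l$, and write
\[
e\cdot Be'=(e-m_l)\cdot Be'+m_l\cdot B(e'-m_l)+(m_l\cdot Bm_l-M_l)+M_l.
\]
For $|v|^2\le N$, orthogonality and Lemma \ref{lem:cov} give
\[
\E^*_l\big(v\cdot(e-m_l)\big)^2\le N\,\E^*_l|m_{l+1}-m_l|^2+N/w^4.
\]
Since $e$ and $e'$ are independent given $\cF_l$, each of the first two terms
has second moment at most $N^2\eta_l+N/w^4$. The third term equals
$-\E^*_l[(m_{l+1}-m_l)\cdot B(m_{l+1}-m_l)]$. Its absolute value is at most
$\E^*_l|m_{l+1}-m_l|^2\le N$, so its second moment is at most $N^2\eta_l$. The
variance of the last term is bounded by Lemma \ref{lem:pred}. Dividing by $N^2$
and summing over $s,k,k'$, we get
\[
\big\langle\xi(R-\bar R_l)\big\rangle_l\le C\Big(\eta_l+\frac1{Nw^4}\Big).
\]
Multiply by $w$ and sum over $l\le r-2$. The two remaining levels contribute at
most $Cw$.
\end{proof}

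\section{Upper Bound via Guerra's Interpolation}\label{sec:upper}

Let $x$ be any sequence \eqref{eq:x}. With $\Phi$ computed from \eqref{eq:W},
set
\[
\varphi_\delta(t,Q)=\frac\Phi N-t\,\theta(Q).
\]
By Lemma \ref{lem:interp}, this is continuous on $[0,1]\times\cQ$. At $t=0$ it
does not depend on $Q$, and $\varphi_0(0,Q)=F_N(\Sigma_N(d))$.

\begin{lem}\label{lem:guerra}
For $t\in[0,1]$ and $Q,Q'\in\cQ$,
\begin{align}
\partial_t\varphi_\delta(t,Q)
&=\frac12\sum_{l=0}^rw_l\big\langle\xi(R-Q_l)\big\rangle_l,\label{eq:dt}\\
\frac{d}{du}\Big|_{u=0^+}\varphi_\delta\big(t,Q+u(Q'-Q)\big)
&=-t\sum_{l=1}^{r-1}w_l\,\xi\big(Q_l'-Q_l,\bar R_l-Q_l\big),\label{eq:dQ}\\
0\le\varphi_\delta(t,Q)-\varphi_0(t,Q)&\le r\delta^2/2.\label{eq:ddelta}
\end{align}
\end{lem}

\begin{proof}
The covariances \eqref{eq:Gamma} are affine in each of $t$, $Q$ and $\delta^2$,
so Lemma \ref{lem:interp} applies three times. Note that
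$R(\sigma,\sigma)=D=Q_r$ on $\Sigma_N(d)$.

For the variable $t$, we have $\dot\Gamma_l=N\xi(Q_l)-N\xi(R-Q_l)$ and
$\dot\Gamma_r(\sigma,\sigma)=N\xi(D)$. Comparing with \eqref{eq:theta} gives
\eqref{eq:dt}. For the variable $Q$, we have
$\dot\Gamma_l=2Nt\,\xi(Q_l'-Q_l,R)$, which vanishes for $l=0$ and $l=r$. The
derivative of $\theta$ is $-\sum_lw_l\,\xi(Q_l'-Q_l,Q_l)$, and \eqref{eq:dQ}
follows. For the variable $\delta^2$, we have
$\dot\Gamma_l=l\,e(\sigma)\cdot e(\sigma')\in[0,rN]$ and
$\dot\Gamma_r(\sigma,\sigma)=rN$. This gives \eqref{eq:ddelta}.
\end{proof}

Since $\xi\ge0$, \eqref{eq:dt} shows that $F_N(\Sigma_N(d))\le\varphi_0(1,Q)$.
At $t=1$ and $\delta=0$, add $\sum_i\lambda^{s(i)}_{\sigma_i}$ to $W$. On
$\Sigma_N(d)$ this is the constant $\sum_sN_s\lambda^s\cdot d^s$. Next enlarge
the configuration space to $\Sigma_N$, which can only increase $\Phi$. The
recursion \eqref{eq:Y} now splits over the sites and gives $\sum_sN_sX_0^s$.
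Hence $\varphi_0(1,Q)\le\sP(x,Q,\lambda)$, and
\begin{equation}\label{eq:upper}
F_N\big(\Sigma_N(d)\big)\le\Lambda(\rho_N,d).
\end{equation}

\section{Decoupling and Continuity}\label{sec:cont}

We write $X_0^s(\lambda)$ to show the dependence on $\lambda=\lambda^s$. By
Jensen's inequality, $\E X_r^s\le X_0^s\le\log\E e^{X_r^s}$. Consequently,
\begin{equation}\label{eq:Xbounds}
X_0^s(\lambda)\ge\max_k\lambda_k,\qquad X_0^s(0)\le C.
\end{equation}

\subsection{Decoupling the Constraint}
For the best choice of $\lambda$, little was lost in enlarging the
configuration space.

\begin{lem}\label{lem:decouple}
For every $x$ and $Q\in\cQ$,
\[
\inf_\lambda\sP(x,Q,\lambda)\le\varphi_0(1,Q)+\frac{\kappa|\sS|\log(N+1)}{Nx_0}.
\]
\end{lem}

\begin{proof}
When $d_k^s=0$, delete the color $k$ from the species $s$. This amounts to
letting $\lambda_k^s\to-\infty$, so it suffices to bound $\sP$ at some
$\lambda$ of this kind. As a function of the remaining coordinates,
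$X_0^s(\lambda)-\lambda\cdot d^s$ is invariant under adding a constant to
$\lambda$. By \eqref{eq:Xbounds}, it tends to infinity with
$\max_k\lambda_k-\min_k\lambda_k$. It therefore has a minimizer $\lambda^s$, at
which $\partial X_0^s/\partial\lambda_k=d_k^s$. By Lemma \ref{lem:deriv}, this
says that the spin has law $d^s$ under the tilted measure of the one-site
system.

Now apply Section \ref{sec:tilt} to
$W=\sum_pZ_p\cdot e(\sigma)+\sum_i\lambda^{s(i)}_{\sigma_i}$, on all
configurations that avoid the deleted colors. Each $Y_p$ is a sum over the
sites. Thus $Y_0=\sum_sN_sX_0^s$, and under $\P^*$ the spins are independent
with laws $d^{s(i)}$. In the species $s$ there are at most $(N+1)^\kappa$
possible vectors of color counts. The most likely one is $N_sd^s$, because
$j\mapsto n^j/j!$ is largest at $j=n$. Hence
\[
\P^*\big(\sigma\in\Sigma_N(d)\big)\ge(N+1)^{-\kappa|\sS|}.
\]

Let $Y_p'\le Y_p$ be defined by \eqref{eq:Y} with the sum restricted to
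$\Sigma_N(d)$, and put $U_p=e^{x_p(Y_p'-Y_p)}\le1$. Then
$U_r=\P^*(\sigma\in\Sigma_N(d)\mid\cF_r)$, and for $p<r$,
\[
U_p=\E^*_p\,U_{p+1}^{x_p/x_{p+1}}\ge\E^*_p\,U_{p+1}.
\]
So $U_0\ge(N+1)^{-\kappa|\sS|}$. It remains to note that
$Y_0-Y_0'=N\big(\sP(x,Q,\lambda)-\varphi_0(1,Q)\big)$.
\end{proof}

\subsection{Continuity}
The next lemma is needed only to pass from part (3) of Theorem \ref{thm:main}
to parts (1) and (2).

\begin{lem}\label{lem:cont}
The function $\Lambda(\rho,d)$ is continuous in $d\in\sD$ and the positive
probability vector $\rho$, jointly.
\end{lem}

\begin{proof}
The sequences \eqref{eq:Q} are exactly those of the form
$Q_l^s=(D^s)^{1/2}S_l^s(D^s)^{1/2}$ with $0=S_0^s\le\dots\le S_r^s=I$. The
parameters $(r,x,S,\lambda)$ range over a set that does not depend on
$(\rho,d)$. Let $(\rho_n,d_n)\to(\rho,d)$. By Lemma \ref{lem:interp} and
\eqref{eq:theta}, the quantities $X_0^s(\lambda)$ and $\theta$ converge,
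uniformly in these parameters. In particular $\Lambda$ is an infimum of
continuous functions, so $\limsup_n\Lambda(\rho_n,d_n)\le\Lambda(\rho,d)$.

For the reverse inequality, compute $X_0^s$ and $\theta$ at $(\rho,d)$. For a
probability vector $a$, let
$\Psi^s(a)=\inf_\lambda(X_0^s(\lambda)-\lambda\cdot a)$. By the uniform
convergence,
\[
\Lambda(\rho_n,d_n)=\inf_{r,x,S}\Big[\sum_s\rho_n^s\Psi^s(d_n^s)-\theta\Big]+o(1).
\]
The function $\Psi^s$ is concave, and $0\le\Psi^s\le C$ by \eqref{eq:Xbounds}.
Given $\eps\in(0,1)$, for large $n$ we can write $d_n^s=(1-\eps)d^s+\eps a$
with $a$ a probability vector. Then $\Psi^s(d_n^s)\ge\Psi^s(d^s)-C\eps$. It
follows that $\liminf_n\Lambda(\rho_n,d_n)\ge\Lambda(\rho,d)-C\eps$.
\end{proof}

\section{Lower Bound via Minimization along the Interpolation}\label{sec:lower}

We return to a fixed $N$ and $d\in\sD_N$, and make the choice
\eqref{eq:choice}. In \eqref{eq:dt}, we split each term as
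\[
\big\langle\xi(R-Q_l)\big\rangle_l
=\big\langle\xi(R-\bar R_l)\big\rangle_l+\xi(\bar R_l-Q_l).
\]
The levels $l=0$ and $l=r$ contribute at most $Cw$. By Theorem \ref{thm:conc},
there is therefore a number $\eta=C(w+N^{-1}w^{-4})$ such that
\begin{equation}\label{eq:slope}
\partial_t\varphi_w(t,Q)<\eta\qquad\text{whenever}\qquad
\xi(\bar R_l-Q_l)=0\ \text{ for }1\le l\le r-1.
\end{equation}

\begin{lem}\label{lem:min}
There is $Q\in\cQ$ with $\varphi_w(1,Q)\le\varphi_w(0,Q)+\eta$.
\end{lem}

\begin{proof}
Let $(t,Q)$ minimize $\varphi_w(t,Q)-\eta t$ over the compact set
$[0,1]\times\cQ$. It is enough to show that $t=1$. At the minimizer, let
$Q'=(0,\bar R_1,\dots,\bar R_{r-1},D)$, which belongs to $\cQ$ by
\eqref{eq:mono}.

If $t>0$, then minimality in $Q$ and \eqref{eq:dQ} give
\[
0\le-t\sum_{l=1}^{r-1}w\,\xi(\bar R_l-Q_l).
\]
Since $\xi\ge0$, the condition in \eqref{eq:slope} holds. If $t=0$, then
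neither $\varphi_w$ nor $\bar R_l$ depends on $Q$. We may then replace $Q$ by
$Q'$, and the condition holds again. In both cases
$\partial_t\varphi_w(t,Q)<\eta$, which contradicts minimality in $t$ unless
$t=1$.
\end{proof}

Take $Q$ from Lemma \ref{lem:min}. By \eqref{eq:ddelta}, used at both ends,
\[
\varphi_0(1,Q)\le\varphi_w(1,Q)\le\varphi_w(0,Q)+\eta
\le F_N\big(\Sigma_N(d)\big)+\frac w2+\eta.
\]
Together with Lemma \ref{lem:decouple}, this proves that
\begin{equation}\label{eq:lower}
\Lambda(\rho_N,d)\le F_N\big(\Sigma_N(d)\big)
+C\Big(w+\frac1{Nw^4}+\frac{\log(N+1)}{Nw}\Big).
\end{equation}

\section{Proof of the Main Theorem}\label{sec:main}

We use one consequence of Gaussian concentration
\cite[Theorem 5.5 and Section 2.5]{BLM}. If $f_1,\dots,f_J$ are $L$-Lipschitz
functions of a standard Gaussian vector, then
\begin{equation}\label{eq:max}
\max_j\E f_j\le\E\max_jf_j\le\max_j\E f_j+L\sqrt{2\log J}.
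\end{equation}
For nonempty $A\subset\Sigma_N$, both $\log\sum_Ae^{H_N}$ and $\max_AH_N$ are
$C\sqrt N$-Lipschitz functions of $\omega_0$. Also,
$|\sD_N|\le(N+1)^{\kappa|\sS|}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (3) follows from \eqref{eq:upper} and from \eqref{eq:lower} with
$r=\lceil N^{1/5}\rceil+1$.

Let $A$ be the union of the sets $\Sigma_N(d')$ over $d'$ in a nonempty set
$E\subset\sD_N$. The partition function of $A$ lies between the largest
partition function of these sets and $|E|$ times that quantity. By
\eqref{eq:max} and part (3),
\[
\Big|F_N(A)-\max_{d'\in E}\Lambda(\rho_N,d')\Big|\le CN^{-1/5}.
\]
In part (1), the set $E$ shrinks to the point $d$. In part (2), we have
$E=\sD_N$, which becomes dense in the compact set $\sD$. Both parts now follow
from Lemma \ref{lem:cont}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ground}]
Let $b_N=N^{-1}\E\max_{A_N}H_N$. For $\beta>0$,
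\[
b_N\le\frac1{\beta N}\E\log\sum_{\sigma\in A_N}e^{\beta H_N(\sigma)}
\le b_N+\frac{\log\kappa}\beta.
\]
Theorem \ref{thm:main}(1) then gives
$\limsup_Nb_N\le\Lambda_\beta(\rho,d)/\beta\le\liminf_Nb_N+\beta^{-1}\log\kappa$.
Let $\beta\to\infty$.
\end{proof}

\section{Proofs for the Cut Problem}\label{sec:cuts}

In this section $c$ and $K$ are fixed as $N\to\infty$. Changing one edge changes
$\cut$ by at most one. So if $G$ and $G'$ have independent edges with
probabilities $p_{ij}$ and $p'_{ij}$, a coupling gives
\begin{equation}\label{eq:couple}
\big|\E\,\cut(G)-\E\,\cut(G')\big|\le\sum_{i<j}|p_{ij}-p'_{ij}|.
\end{equation}
Assign to the vertex $i$ the species of the interval containing $i/N$, so that
$\rho_N\to\rho$, and write $K_{ij}=\bK_{s(i)s(j)}$. We have
$\tilde K_N(i,j)=K_{ij}$ unless $i$ or $j$ is one of at most $|\sS|$ boundary
vertices. At a cost $O(1)$ in \eqref{eq:couple}, we may therefore assume that
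$p_{ij}=cK_{ij}/N$.

The first lemma is the Gaussian comparison of \cite{DMS,Sen}, which we prove by
Lindeberg's method. For an array $a=(a_{ij})_{i<j}$, let
\[
f(a)=\max_{\sigma\in\Sigma_N}\sum_{i<j}a_{ij}\one(\sigma_i\ne\sigma_j).
\]

\begin{lem}\label{lem:lind}
Let the $J_{ij}$, $i<j$, be independent Gaussians with mean and variance both
equal to $p_{ij}$. Then
\[
\big|\E\,\cut(G_N)-\E f(J)\big|\le(\log\kappa+\|K\|_1)\,c^{1/3}N+o(N).
\]
\end{lem}

\begin{proof}
Let $f_\beta(a)=\beta^{-1}\log\sum_\sigma
\exp\big(\beta\sum_{i<j}a_{ij}\one(\sigma_i\ne\sigma_j)\big)$. Then
$0\le f_\beta-f\le N\beta^{-1}\log\kappa$. The second and third derivatives of
$f_\beta$ in a single entry are $\beta$ and $\beta^2$ times central moments of
an indicator, so they are bounded by $\beta$ and $\beta^2$. Replace the entries
of the adjacency matrix by the $J_{ij}$ one at a time, and expand in that entry
around $0$. The first moments agree, the second moments differ by $p_{ij}^2$,
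and the third absolute moments are $p_{ij}$ and $O(p_{ij}^{3/2})$. Each
replacement thus changes $\E f_\beta$ by at most
$\beta^2p_{ij}/6+O(N^{-3/2})$. Since $\sum_{i<j}p_{ij}=cN\|K\|_1/2+o(N)$, the
choice $\beta=c^{-1/3}$ proves the lemma.
\end{proof}

The second lemma serves only to justify writing a limit at fixed $c$. Its proof
is the interpolation of Bayati, Gamarnik and Tetali \cite{BGT}.

\begin{lem}\label{lem:exist}
The sequence $\E\,\cut(G_N)/N$ converges.
\end{lem}

\begin{proof}
Give the vertices independent species with law $\rho$, and join each pair
$i<j$ by a Poisson number of edges with mean $cK_{ij}/N$. Let $u_N$ be the
expected maximum $\kappa$-cut of this multigraph. After relabeling, its species
differ from those of $G_N$ at $O(\sqrt N)$ vertices on average. Moreover,
Poisson and Bernoulli variables of mean $p$ can be coupled at $L^1$ distance at
most $p^2$. Hence $u_N=\E\,\cut(G_N)+o(N)$.

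Split $[N]$ into $V_1$ and $V_2$, and let
\[
\Pi_{ij}=\frac{\one(i,j\in V_1)}{|V_1|}+\frac{\one(i,j\in V_2)}{|V_2|}-\frac1N.
\]
This matrix is an orthogonal projection of rank one, and its entries sum to
zero. Take the Poisson means to be $cK_{ij}(1/N+(1-t)\Pi_{ij})$. The expected
maximum cut then goes from $u_{|V_1|}+u_{|V_2|}$ at $t=0$ to $u_N$ at $t=1$.

Write $i\sim j$ if $i$ and $j$ have the same color in every optimal cut. This
is an equivalence relation, and adding an edge $\{i,j\}$ raises the maximum cut
by $1-\one(i\sim j)$. The derivative in $t$ is therefore
\[
\frac c2\,\E\sum_{i,j}\Pi_{ij}K_{ij}\one(i\sim j)
-\frac c2\,\E\sum_{i,j}\Pi_{ij}K_{ij}.
\]
The first sum is nonnegative by the Schur product theorem. The second has mean
$\E K_{11}-\E K_{12}\le\|K\|_\infty$. Thus $u_N-c\|K\|_\infty/2$ is
superadditive. Since $u_N=O(N)$, Fekete's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
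By Lemmas \ref{lem:lind} and \ref{lem:exist}, it remains to show that
$\E f(J)/N$ converges to the supremum in the theorem. For
$\sigma\in\Sigma_N(d)$,
\[
\frac1N\sum_{i<j}p_{ij}\one(\sigma_i\ne\sigma_j)
=\frac c2\sum_{s,s'}\bK_{ss'}\rho_N^s\rho_N^{s'}\big(1-d^s\cdot d^{s'}\big)
=:L_N(d).
\]
Take $\Delta^2_{ss'}=2\bK_{ss'}$. The variables
$\frac12\sqrt{c/N}\,(g_{ij}+g_{ji})$, $i<j$, are independent and centered, with
variance $p_{ij}$, so we may take them to be $p_{ij}-J_{ij}$. Then
$\sum_{i<j}(J_{ij}-p_{ij})\one(\sigma_i\ne\sigma_j)$ differs from
$\frac{\sqrt c}2H_N(\sigma)$ by a centered variable that does not depend on
$\sigma$. By \eqref{eq:max},
\[
\frac{\E f(J)}N=\max_{d\in\sD_N}\Big[L_N(d)
+\frac{\sqrt c}{2N}\,\E\max_{\sigma\in\Sigma_N(d)}H_N(\sigma)\Big]+o(1).
\]
By Corollary \ref{cor:ground}, along any $d_N\in\sD_N$ tending to $d$, the
bracket converges to the bracket of Theorem \ref{thm:cut} at $d$. Every
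$d\in\sD$ is the limit of such a sequence, which gives the lower bound. For the
upper bound, apply the same fact to convergent subsequences of maximizers.
\end{proof}

\end{document}
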